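\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\title{Short Proofs for Counting Foldings and Unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Demaine, Demaine, Lubiw, and O'Rourke showed that a polytope can have
exponentially many cut trees unfolding it to noncongruent simple polygons.
We give a short proof from first principles, by moving slivers between the
petals of an unfolded pyramid. A second argument makes all the polygons
convex, as those authors conjectured possible. We also give short proofs
of their exponential and nondenumerable counts of foldings.
\end{abstract}

\section{Introduction}

We revisit the problem of counting the ways to cut a convex polyhedron
(a {\em polytope\/}) open to a simple polygon, and the ways to glue a simple
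polygon shut to a polytope. Demaine, Demaine, Lubiw, and
O'Rourke~\cite{DDLO02} proved that both numbers can be exponential in the
number of vertices. The theorem they single out as their main result
concerns unfolding: for some polytope with $n$ vertices, $2^{\Omega(n)}$
combinatorially distinct cut trees yield $2^{\Omega(n)}$ noncongruent simple
polygons.

Their proof, sketched in~\cite{DDLO02} with details referred
to~\cite{DDLO00}, is the only one we know. It makes independent binary
alterations to one cut tree of a truncated cone, after which the resulting
shapes must be checked for overlap and for congruence. We keep their idea of
binary alterations, but use a pyramid, and make alterations whose sizes we
are free to choose. This disposes of both checks. There is no overlap because
the alterations are small, and no congruence because the perimeter spells out
the binary choices. The proof (Theorem~\ref{thm:pyramid}) uses no other
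result, and the reader may turn directly to Section~\ref{sec:unfolding}.

A longer argument gives more (Theorem~\ref{thm:convex}): the cuts can all be
polytope edges and the polygons can all be convex. This proves a conjecture
of~\cite{DDLO02}, which to our knowledge has remained open. We begin with two
folding theorems of that paper (Theorems~\ref{thm:continuum}
and~\ref{thm:star} below). Its upper bounds are not treated here.

As in~\cite{DDLO02}, $P$ denotes a polygon, $Q$ a polytope, and $n$ the
number of vertices of either.

\section{Aleksandrov's Theorem}

A {\em gluing\/} of $P$ divides $\partial P$ into finitely many intervals and
identifies them isometrically in pairs. It is an {\em Aleksandrov gluing\/}
if the resulting surface is a topological sphere and has total angle at most
$2\pi$ at each point. Aleksandrov's theorem~\cite{Ale05} says that such a
surface is isometric to the surface of a polytope, unique up to congruence,
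provided doubly covered convex polygons are admitted as {\em flat\/}
polytopes. The vertices are the points of total angle less than $2\pi$.
We need this theorem only for folding.

The simplest gluing is {\em perimeter halving\/}~\cite{DDLO02}: choose a
boundary point $x$, and for every $s$ identify the two points reached by
walking a distance $s$ along the boundary from $x$, one in each direction.
This closes any disk to a sphere.

\section{Geometrical Congruence}

For a convex polygon, perimeter halving brings together at most two angles at
a point, each at most $\pi$. So each choice of $x$ gives a polytope $Q_x$.
We can count these polytopes without telling any two of them apart.

\begin{theorem}\label{thm:continuum}
For every convex polygon $P$, the polytopes $Q_x$ fall into nondenumerably
many congruence classes.
\end{theorem}

\begin{pf}
Let $v$ be an endpoint of an edge $e$ of $P$, and take $x\in e$ at distance
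$t$ from $v$, where $0<t<|e|/2$. The segment $xv$ is glued to a segment
interior to $e$. Thus $x$ and $v$ become vertices of $Q_x$, joined by a
geodesic of length $t$ that meets no other vertex.

A fixed polytope has only countably many such geodesics, because each unfolds
to a straight segment, and so is determined by its end vertices and the
finite sequence of faces and edges it visits. Each congruence class therefore
accounts for only countably many values of $t$.
\end{pf}

\section{Combinatorial Equivalence}

Foldings and unfoldings are compared by means of labeled trees. We use the
definitions of~\cite{DDLO02} in both cases.

\subsection{Combinatorics: Folding}

An Aleksandrov gluing maps $\partial P$ onto a tree. The nodes of this
{\em gluing tree\/} are its points of degree other than $2$ and the images of
the vertices of $P$. Each node is labeled by the vertices and edges of $P$
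that meet there. Two gluings are {\em combinatorially distinct\/} if their
labeled trees differ.

The star polygon below, and the idea of closing some of its notches, are
from~\cite{DDLO00,DDLO02}. There the two halving points are fixed in advance
as extra vertices, and the closed notches must be balanced between the two
halves. If we close the notches first and halve afterward, no balance is
needed.

\begin{theorem}\label{thm:star}
For every even $n\ge4$, some polygon with $n$ vertices has at least
$2^{n/2}-1$ combinatorially distinct Aleksandrov gluings.
\end{theorem}

\begin{pf}
Let $n=2m$. Place the vertices of $P$ on $n$ equally spaced rays from the
origin, alternately at distance $R$ ({\em tips\/}) and distance $1$
({\em notches\/}). All edges are equally long, and the angles $\alpha$ at a
tip and $\beta$ at a notch satisfy $\alpha+\beta=2\pi-2\pi/m$. Since
$\alpha\to0$ as $R\to\infty$, we may fix $R$ so large that
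$\beta+m\alpha<2\pi$.

Let $S$ be any proper subset of the notches. At each notch in $S$, glue the
two incident edges together. What remains is a disk bounded by equal edges,
whose endpoints are alternately notches and clusters of tips. Halve its
perimeter from the midpoint of an edge. Endpoints that meet are an odd number
of edges apart, so each remaining notch meets one cluster.

The result is a sphere. A point coming from edge interiors has angle $\pi$ or
$2\pi$. Any other point receives at most one notch and at most $m$ tips, and
so has angle less than $2\pi$. Hence this is an Aleksandrov gluing. Its tree
determines $S$ as the set of notches that are leaves.
\end{pf}

\subsection{Combinatorics: Unfolding}\label{sec:unfolding}

A {\em cut tree\/} of $Q$ is a tree of polygonal paths on $\partial Q$ along
which the surface can be cut and laid flat as a simple polygon. Its nodes are
the vertices of $Q$, which are labeled, and any other points of degree
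different from $2$. Two cut trees are {\em combinatorially distinct\/} if
they differ as labeled trees. Here is the main theorem, with an explicit
count.

\begin{theorem}\label{thm:pyramid}
A regular pyramid with $n\ge5$ vertices has at least
$2^{\lfloor (n-1)/2\rfloor}$ combinatorially distinct cut trees that unfold
it to pairwise noncongruent simple polygons.
\end{theorem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[black!7] (-1,-4.2) rectangle (1,4.2);
\fill[black!7] (-4.2,-1) rectangle (4.2,1);
\filldraw[fill=white,thick]
  (-1,1)--(0,3.5)--(0.636,3.209)--(1,1)--(2.85,-0.26)--(1,-1)
  --(0,-3.5)--(-1,-1)--(-3.5,0)--cycle;
\filldraw[fill=black!40] (0,3.5)--(0.636,3.209)--(1,1)--cycle;
\draw (-1,-1) rectangle (1,1);
\draw[dashed] (1,1)--(3.5,0)--(2.85,-0.26);
\node[above left] at (-1,1) {$a_0$};
\node[above right] at (1,1) {$a_1$};
\node[below right] at (1,-1) {$a_2$};
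\node[above] at (0,3.5) {$o$};
\node[right] at (3.5,0) {$o$};
\node[below] at (2.9,-0.26) {$p_1$};
\end{tikzpicture}
\caption{Replacing the cut $a_1o$ by $a_1p_1$ moves a sliver from the dashed
position to the dark one. The lanes are lightly shaded.}
\label{fig:pyramid}
\end{figure}

\begin{pf}
Let the apex be $o$ and the base be $a_1\cdots a_m$, with $m=n-1$ and
$a_0=a_m$. Cutting all the edges at $o$ lays out the base with an isosceles
{\em petal\/} on each side. Call the open half-strip erected perpendicularly
outward on a side its {\em lane}. The tip of each petal lies in its lane.
The lanes miss the base, and they miss one another, because from any point of
a lane the nearest point of the base is interior to that lane's side.

Let $k=\lfloor m/2\rfloor$, and let $\varepsilon>0$ be small. For
$i=1,\dots,k$, walk from $o$ toward $a_{2i}$ to the first point $p_i$ with
\[
|a_{2i-1}p_i|=|a_{2i-1}o|-2^i\varepsilon .
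\]
The face angles at $o$ are less than $2\pi/m$, hence acute, so $p_i$ exists
and tends to $o$ as $\varepsilon\to0$. For $S\subseteq\{1,\dots,k\}$, form a
tree $T_S$ by replacing the cut $a_{2i-1}o$ with $a_{2i-1}p_i$ for each
$i\in S$.

Such a replacement shaves the sliver $a_{2i-1}op_i$ off one petal and leaves
it attached to the preceding petal (Fig.~\ref{fig:pyramid}). Different values
of $i$ involve different petals. The shaved petal only shrinks. The enlarged
petal gains one corner, at distance $|op_i|$ from its tip, and so in its lane
when $\varepsilon$ is small. Thus each side of the base carries a triangle,
or two triangles on opposite sides of a common edge, lying in its own lane
except for the side itself. The unfolding is therefore a simple polygon.

The trees are combinatorially distinct, because $a_{2i}$ is adjacent to $o$
in $T_S$ exactly when $i\notin S$. The polygons are noncongruent, because
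their perimeters, which are twice the lengths of the trees, are the distinct
numbers $2m|a_1o|-2\varepsilon\sum_{i\in S}2^i$.
\end{pf}

\noindent
For comparison, the truncated cone of~\cite{DDLO02} gives $2^{n/4-1}$ trees
when it has $n$ vertices in all.

\subsection{Combinatorics: Convex Unfolding}

We now restrict the cuts to edges and ask for convex polygons. Such
unfoldings were first studied by Shephard~\cite{She75}.

Let all faces of $Q$ be triangles, and let $H$ be a Hamiltonian path of
edges. The path divides the faces around each vertex into two fans, or leaves
a single fan if the vertex is an end of $H$. Call the total angle of a fan a
{\em corner\/} of $H$, and call $H$ {\em convex\/} if all its corners are
less than $\pi$. The next lemma is a form of a familiar principle; compare
its use for closed quasigeodesics in~\cite{OR22}.

\begin{lemma}\label{lem:convex}
Cutting along a convex path $H$ unfolds $Q$ to a convex polygon whose sides
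are the edges of $H$, each taken twice.
\end{lemma}

\begin{pf}
By planar duality, the uncut edges connect the faces in a tree. Lay the faces
out one at a time, each joined to an earlier one. If the part already laid
out is convex, the next triangle lies across the line of one of its sides, so
the union is a simple polygon. Each angle of the union is part of a corner of
$H$, and so is less than $\pi$. The union is therefore convex again, and no
two of its edges merge into one side.
\end{pf}

So we need only produce many convex paths. We do this by repeatedly extending
a sharp tip of the polytope with a tiny, slightly bent one. Let $f_1=f_2=1$,
$f_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{thm:convex}
For every $n\ge4$, some nonflat polytope with $n$ vertices has at least
$f_{n-1}=2^{\Omega(n)}$ Hamiltonian paths of edges that unfold it to pairwise
noncongruent convex polygons.
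\end{theorem}

\begin{pf}
For $j=3,\dots,n$ we construct a polytope $Q_j$ with $j$ vertices and
triangular faces, having a face $obc$ with these properties:
\begin{enumerate}
\item At most three faces meet at $o$, with total angle less than
$\eta=6^{j-n}$.
\item At least $f_{j-1}$ convex paths use the edge $ob$ and do not end at
$o$. At least $f_{j-2}$ of them also use $oc$.
\end{enumerate}
Let $Q_3$ be a doubly covered thin isosceles triangle with apex $o$. All
three angles of the triangle are acute, so the path $(b,o,c)$ is convex.

\smallskip
{\em The new vertex.}
Given $Q_j$ with $j<n$, let $Q_{j+1}$ be the convex hull of $Q_j$ and
$o'=o+tu$, for small $t>0$. We choose the direction $u$ so that
$\angle boo'=\pi-2\eta$, and so that the face $obc$ is replaced by $oo'b$,
$oo'c$, and $o'bc$ while all other faces are kept.

For $j=3$, any direction at that angle and out of the plane of $Q_3$ will do.
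For $j>3$, let $a$ be the third neighbor of $o$, and consider the
combinations $u$ of $o-a$, $b-o$, and $c-o$ with positive coefficients. For
small $t$, each puts $o'$ strictly outside the plane of $obc$ and strictly
inside the plane of every other face, so the faces change as required. Over
this connected set of directions, $\angle boo'$ comes arbitrarily near $0$
and arbitrarily near $\pi-\angle aob>\pi-\eta$. So it takes the value
$\pi-2\eta$.

In either case $\angle boc<\eta$, and the triangle inequality for angles
gives
\[
\pi-3\eta<\angle coo'<\pi-\eta .
\]

{\em The new paths.}
Take a path $H$ from~(2) and an edge $ow$ of $H$ with $w\in\{b,c\}$. Replace
that edge by the detour $(o,o',w)$. The new path is convex for all small $t$,
as we check at the four vertices where anything changes.
\begin{itemize}
\item At $o'$, the three face angles tend to $\pi-\angle boo'$,
$\pi-\angle coo'$, and $\angle boc$ as $t\to0$. Their sum is eventually less
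than $6\eta\le1$.
\item At $o$, the path has two edges, one of them $oo'$, so $\angle boo'$ and
$\angle coo'$ lie in different corners. Each is less than $\pi-\eta$, and the
other angles at $o$ total less than $\eta$.
\item At $b$, we have $\angle obo'\to0$ and $\angle o'bc\to\angle obc$. So
each corner tends to the corresponding corner of $H$, which is less than
$\pi$. The same holds at $c$.
\end{itemize}
There are finitely many paths, so one value of $t$ serves for all.

Detours at $ob$ give at least $f_{j-1}$ paths using $o'b$, and detours at
$oc$ give at least $f_{j-2}$ using $o'c$. These $f_j$ paths are distinct,
since the two neighbors of $o'$ reveal the replaced edge, and hence $H$. All
use $o'o$ and none ends at $o'$. So (1) and (2) hold for $Q_{j+1}$, with
$(o',o,b)$ in the role of $(o,b,c)$.

\smallskip
{\em Noncongruence.}
Perturb the vertices of $Q_n$ so that no two edges have the same length.
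A small perturbation preserves the faces, which are triangles, and the convex
paths, which are defined by strict inequalities. By Lemma~\ref{lem:convex},
each of these paths yields a convex polygon, and the side lengths of the
polygon identify the path.
\end{pf}

\section{Open Problems}

\begin{enumerate}
\item What is the largest number of convex edge-unfoldings of a polytope with
$n$ vertices? Theorem~\ref{thm:convex} shows that the growth rate is at least
the golden ratio.
\item The proof of Theorem~\ref{thm:convex} uses edges of very different
lengths. Does an exponential bound persist if the ratio of the longest edge
to the shortest must be polynomial in $n$?
\item Can a polytope have more than $2^{O(n)}$ combinatorially distinct cut
trees? The upper bound in~\cite{DDLO02} is $2^{O(n^2)}$.
\end{enumerate}

\end{document}
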